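# Geometry-independent bounds on tree-level unitarity in gauge-Higgs unification

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive analytic upper bounds on the scale $\Lambda_{\rm uni}$ at which tree-level unitarity fails in gauge-Higgs unification. For Yang-Mills theory on a compact warped space of any shape and dimension, we show that unitarity at energy $E$ requires $C_Ag^2\sum_n(1-4m_n^2/E^2)^{3/2}\le 24\pi/11$. The sum runs over the Kaluza-Klein levels below $E/2$, and no large-level approximation is made. The method applies to the $SO(5)\times U(1)_X$ model at nonzero Wilson line phase $\theta_{\rm H}$. In flat spacetime it gives $\Lambda_{\rm uni}<18\,m_{\rm KK}$ for every $\theta_{\rm H}$, against the earlier estimate $140\,m_{\rm KK}$.

We also show that the Randall-Sundrum metric minimizes the singlet amplitude of the Higgs doublet among all metrics that obey the null energy condition and produce the same hierarchy. All such metrics with the hierarchy of $kL\ge30$ have $\Lambda_{\rm uni}<5.13f_h$, where $f_h$ is the Higgs decay constant. For Randall-Sundrum with $kL=30$ this lowers the estimate $1.3\,m_{\rm KK}$ to below $0.95\,m_{\rm KK}$. This second result is exact at $\theta_{\rm H}=0$, and holds at other phases to leading order in $1/kL$.

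## 1 Introduction

A gauge theory with extra dimensions can be used only below a cut-off scale. Its predictions for the Kaluza-Klein (KK) modes are reliable only if they lie below that scale. Tree-level unitarity gives a calculable upper limit $\Lambda_{\rm uni}$ on it.

In gauge-Higgs unification, both the Higgs boson and the KK gauge bosons take part in unitarizing weak boson scattering [1,2]. Haba, Sakamura and Yamashita [1] evaluated the $W_L^+W_L^-$ amplitudes numerically in the $SO(5)\times U(1)_X$ model [3]. They estimated $\Lambda_{\rm uni}\simeq1.3\,m_{\rm KK}\simeq7f_h$ in the Randall-Sundrum (RS) spacetime with $kL=30$, and $\Lambda_{\rm uni}\simeq140\,m_{\rm KK}$ in flat spacetime. Their analysis covers two geometries and one initial state. Ref. [4] treats Higgsless models in a similar way.

Chivukula, Dicus and He [5] showed that a coherent sum of KK pairs gives a stronger bound. This idea was developed for flat orbifolds and tori in Ref. [6], and for brane kinetic terms in Ref. [7]. Levkov et al. [8] obtained a local cut-off for a general warp factor by a semiclassical argument. These treatments assume a particular geometry or rely on high-energy approximations. The KK sum rules hold exactly, on an interval [9] and on general manifolds [10]. They express the cancellation of growing terms, and do not by themselves locate the cut-off. For composite Higgs models, Goldstone scattering with vector exchange has been studied with the resonance masses and couplings as parameters [11,12].

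In this paper we obtain bounds that hold at finite energy and are uniform in the geometry. We use two channels.

The first is the parity-odd $J=0$ state of two transverse KK modes. Every exchanged particle contributes to it with the same sign. Convexity and two sum rules then bound the amplitude in terms of the KK masses and the four-dimensional (4D) coupling alone.

The second is the $SO(4)$ singlet of two Higgs doublets. Its amplitude obeys a variational principle, which lets us compare different warp factors.

Sec. 2 describes the model, and Sec. 3 derives the inequalities for the amplitudes. Sec. 4 turns them into bounds on $\Lambda_{\rm uni}$, and Sec. 5 summarizes. Three appendices contain the polarization algebra, the comparison of metrics and the mode sums in flat spacetime.

## 2 $SO(5)\times U(1)_X$ model

### 2.1 Set-up

The metric is
$$ds^2=e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad 0\le y\le L,\qquad\sigma(0)=0 .\tag{2.1}$$
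The gauge algebra $\mathfrak g=so(5)\oplus u(1)_X$ has an orthonormal basis $T^{a_L},T^{a_R},T^{\hat a},T^B$. We write $[T^I,T^J]=f^{IJK}T^K$, with $f=\epsilon$ on each $su(2)$. The bulk couplings are $g_A$ and $g_B$, and we define
$$g^2=\frac{g_A^2}{L},\qquad (c_\phi,s_\phi)=\frac{(g_A,g_B)}{\sqrt{g_A^2+g_B^2}} .$$
As in Ref. [1], there are no brane kinetic terms, $s_\phi\simeq\tan\theta_W$, and numerical values refer to $g^2=0.4$.

We gauge away the background of $A_y$. Then $A_\mu(L)$ lies in $\mathfrak h_L=so(4)\oplus u(1)_X$. The value $A_\mu(0)$ lies in the subalgebra $\mathfrak h_0\simeq su(2)\oplus u(1)$ spanned by
$$\begin{aligned}&\tfrac{1+\cos\theta_{\rm H}}2T^{a_L}+\tfrac{1-\cos\theta_{\rm H}}2T^{a_R}+\tfrac{\sin\theta_{\rm H}}{\sqrt2}T^{\hat a}\qquad(a=1,2,3),\\ &s_\phi\Big(\tfrac{1-\cos\theta_{\rm H}}2T^{3_L}+\tfrac{1+\cos\theta_{\rm H}}2T^{3_R}-\tfrac{\sin\theta_{\rm H}}{\sqrt2}T^{\hat 3}\Big)+c_\phi T^B .\end{aligned}\tag{2.2}$$
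The components along these subalgebras obey Neumann (N) conditions, and the others obey Dirichlet (D) conditions.

The Higgs decay constant is given by
$$f_h^2=\frac{2}{g_A^2\ell},\qquad \ell\equiv\int_0^Ldy\,e^{2\sigma}.\tag{2.3}$$
For $\sigma=ky$ we set $m_{\rm KK}=\pi k/(e^{kL}-1)$, which becomes $\pi/L$ in flat spacetime. These definitions agree with Ref. [1].

### 2.2 Mode expansion

Part of our argument does not depend on the number of extra dimensions. We therefore allow any compact internal space with metric $\gamma_{ij}$ and volume element $d\mu$, any compact gauge algebra, and boundary conditions defined by subalgebras as above. In this setting $g^2=g_A^2/\int d\mu$.

The real mode functions $u_n$ of the 4D vectors take values in $\mathfrak g$ and are orthonormal with respect to $d\mu$. They satisfy
$$\int d\mu\,e^{-2\sigma}\langle\nabla u_n,\nabla\psi\rangle=m_n^2\int d\mu\,\langle u_n,\psi\rangle\tag{2.4}$$
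for every $\psi$ whose boundary values lie in the prescribed subalgebras. The cubic couplings are
$$\lambda_{nlr}=g_A\int d\mu\,\langle[u_n,u_l],u_r\rangle .\tag{2.5}$$
The physical scalars $\varphi$ have $m_\varphi^2\ge0$. They couple to two vectors through $\lambda_{nl\varphi}\,\varphi A_n\!\cdot\!A_l$.

In the model of Sec. 2.1 with $0<\theta_{\rm H}<\pi$, the projections onto $\mathfrak h_0$ and $\mathfrak h_L$ split $\mathfrak g$ into the following orthogonal blocks:

- one (N,N) direction, which carries the photon tower;
- one (D,D) direction, $T^{\hat4}$;
- a three-dimensional (D,N) space $V_R=\mathfrak h_0^\perp\cap\mathfrak h_L$;
- three planes, which carry the $W^\pm$ and $Z$ towers. In each plane $\mathfrak h_0$ and $\mathfrak h_L$ meet at an angle $\vartheta$, with $\sin^2\vartheta=\frac12\sin^2\theta_{\rm H}$ for $W^\pm$ and $\sin^2\vartheta=\frac12(1+s_\phi^2)\sin^2\theta_{\rm H}$ for $Z$.

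The modes in $V_R$ have the form $e\,\phi_n(y)$, where $e$ is a constant vector and $\phi_n$ is a scalar (D,N) eigenfunction. Their masses do not depend on $\theta_{\rm H}$. We call the lowest one $m_1$.

## 3 Gauge boson and Higgs scattering

### 3.1 Scattering of transverse KK modes

Consider two quanta of the same mode $n$, with total energy $E>2m_n$ and momenta $\pm\vec p$. We take their polarization state to be
$$\epsilon_1^i\epsilon_2^j\ \to\ \varepsilon^{ijk}\hat p^k/\sqrt2 .\tag{3.1}$$
This is the parity-odd combination of the helicities $++$ and $--$. For the process $nn\to ll$ at scattering angle $\chi$, define
$$z=\cos\chi,\qquad \beta_n=\sqrt{1-4m_n^2/E^2},\qquad x=\beta_n\beta_l .$$
Appendix A shows that the full tree amplitude is
$$\mathcal A_{nl}=2x\sum_r\lambda_{nlr}^2\frac{(4-3z^2)\delta_r+\alpha_rz^2}{\delta_r^2-x^2z^2}+\frac{4xz^2}{E^2}\sum_\varphi\frac{\lambda_{nl\varphi}^2}{\delta_\varphi^2-x^2z^2},\tag{3.2}$$
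where
$$\delta_r=1+\frac{2(m_r^2-m_n^2-m_l^2)}{E^2},\qquad \alpha_r=2+\frac{\beta_n^2+\beta_l^2}{2}+\frac{2(m_n^2-m_l^2)^2}{E^2m_r^2}.\tag{3.3}$$
The quantity $\delta_\varphi$ is defined like $\delta_r$. The last term of $\alpha_r$ is absent for a massless $r$.

Since $\delta_{r},\delta_\varphi\ge\frac12(\beta_n^2+\beta_l^2)\ge x$, every term of (3.2) is non-negative for $|z|<1$. There is no $s$-channel pole, and fermions do not enter at this order.

### 3.2 Lower bound on the amplitude

We drop the scalars, use $\alpha_r\ge2+x$, and expand the denominator:
$$\mathcal A_{nl}\ge2\sum_r\lambda_{nlr}^2\sum_{i\ge0}z^{2i}x^{2i+1}\left[\frac{4-3z^2}{\delta_r^{2i+1}}+\frac{(2+x)z^2}{\delta_r^{2i+2}}\right].\tag{3.4}$$
Each term is a non-negative multiple of $\beta_n^j\beta_l^j\delta_r^{-p}$ with $p\le j+1$. We may discard any of them. To the others we apply the tangent-line inequality $\delta^{-p}\ge1-p(\delta-1)$.

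For weights $w_n\ge0$, define
$$S[w]=\sum_{n,l,r}w_nw_l\lambda_{nlr}^2,\qquad T[w]=\sum_{n,l,r}w_nw_l\lambda_{nlr}^2\,(m_r^2-m_n^2-m_l^2).$$
Then, for any $v_n\ge0$ and any set of positive integers $j$,
$$\sum_{n,l}v_nv_l\mathcal A_{nl}\ \ge\ 2\sum_j\kappa_j(z)\Big\{S[v\beta^j]-\frac{2(j+1)}{E^2}\max\big(T[v\beta^j],0\big)\Big\},\tag{3.5}$$
where $\kappa_{2i+1}=z^{2i}(4-z^2)$ and $\kappa_{2i+2}=z^{2i+2}$.

**Sum rules.** The function $\rho=[u_n,u_l]$ has its boundary values in the prescribed subalgebras. Completeness therefore gives
$$\sum_r\lambda_{nlr}^2=g_A^2\int d\mu\,|\rho|^2,\qquad \sum_r\lambda_{nlr}^2m_r^2=g_A^2\int d\mu\,e^{-2\sigma}|\nabla\rho|^2 .$$
Use (2.4) for $u_n$ with $\psi=[u_l,\rho]$, and for $u_l$ with $\psi=[\rho,u_n]$. Adding the two equations gives
$$\int d\mu\,e^{-2\sigma}|\nabla\rho|^2=(m_n^2+m_l^2)\int d\mu\,|\rho|^2-2\int d\mu\,e^{-2\sigma}\langle\rho,[\nabla u_n,\nabla u_l]\rangle .$$
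Now introduce the matrices $W=\sum_nw_nu_nu_n^t$ and $R_i=\sum_nw_nu_n\partial_iu_n^t$, and the bilinear form
$$\mathcal C(A,B)=f^{IJM}f^{KNM}A^{IK}B^{JN}.$$
We obtain
$$S[w]=g_A^2\int d\mu\;\mathcal C(W,W),\qquad T[w]=-2g_A^2\int d\mu\;e^{-2\sigma}\gamma^{ij}\,\mathcal C(R_i,R_j).\tag{3.6}$$

**Towers with fixed direction.** Suppose that a subspace $V\subset\mathfrak g$, with orthonormal basis $e_a$, carries modes $e_a\phi_n$ with common scalar functions $\phi_n$. Define
$$C_V=\frac1{\dim V}\sum_{a,b}|[e_a,e_b]|^2 .\tag{3.7}$$
For an unbroken simple subgroup, $C_V$ is the adjoint Casimir $C_A$.

We choose weights that do not depend on $a$. Then $W=W_0\Pi_V$ and $R_i=\frac12\partial_iW_0\,\Pi_V$, where $W_0=\sum_nw_n\phi_n^2$ and $\Pi_V$ projects onto $V$. Eq. (3.6) and the Cauchy-Schwarz inequality give
$$\begin{aligned}T&=-\tfrac12g_A^2C_V\dim V\int d\mu\,e^{-2\sigma}|\nabla W_0|^2\le0,\\ S&=g_A^2C_V\dim V\int d\mu\,W_0^2\ \ge\ g^2C_V\dim V\Big(\sum_nw_n\Big)^2 .\end{aligned}\tag{3.8}$$
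Let $\mathcal A^V_{nl}$ be the amplitude between the normalized states $(\dim V)^{-1/2}\sum_a|na,na\rangle$. Summing (3.5) over all $j$, we find for all $v_n\ge0$ that
$$\boxed{\ \sum_{n,l}v_nv_l\,\mathcal A^V_{nl}\ \ge\ 2C_Vg^2\sum_{n,l}v_nv_l\;x\,\frac{4-(1-x)z^2}{1-x^2z^2}\ }\tag{3.9}$$
at every energy and angle. Once $g$ is fixed, the geometry enters the right-hand side only through the masses.

**Sharpness.** For the zero mode alone, (3.9) is the equality $\mathcal A=8C_Ag^2/\sin^2\chi$ of 4D Yang-Mills theory.

At $\chi=\pi/2$ it is also saturated by massive modes. On a square torus $T^d$, give equal weights to the $2d$ modes $\sqrt2\cos y_i$ and $\sqrt2\sin y_i$. A product of two modes with different $i$ is an eigenfunction with $\delta_r=1$, and the terms we dropped vanish at $z=0$. Hence the ratio of the two sides tends to one as $d\to\infty$.

If deconstructed spaces are allowed, (3.9) is saturated at all angles. Place equal gauge groups on the vertices of a graph, with link weights $b_{ij}\ge0$. Eq. (3.2) is unchanged. The product rule for the graph Laplacian gives $T\propto-\sum_{i,j}b_{ij}(K_{ii}-K_{ij})^2\le0$, where $K_{ij}=\sum_nw_n\phi_n(i)\phi_n(j)$. Thus (3.9) still holds. On the hypercube $\{\pm1\}^d$, take the $d$ coordinate functions as the modes, and decouple the scalars with large plaquette terms. Every step above is then an equality for $n\ne l$, and the terms with $n=l$ are a fraction $O(1/d)$ of the sum.

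### 3.3 Scattering of the Higgs doublet

We return to the model of Sec. 2.1 and set $\theta_{\rm H}=0$. The zero modes of $A_y^{\hat a}$ are four massless scalars with the normalized density $h(y)=e^{2\sigma}/\ell$. They have no contact interaction and scatter only by exchanging $so(4)$ vectors. Define
$$F_{\rm N,D}(Q^2)=\sum_n\frac{\big(\int dy\,h\phi_n\big)^2}{Q^2+m_n^2},\tag{3.10}$$
where the sum runs over the (N,N) or the (D,N) eigenfunctions, respectively.

For the $SO(4)$ singlet the $s$-channel vanishes, and each of the six generators contributes a group factor $1/4$. The generators $T^{a_L}$ are (N,N), and $T^{1_R},T^{2_R}$ are (D,N). The generator $T^{3_R}$ is (N,N) with weight $s_\phi^2$ and (D,N) with weight $c_\phi^2$. The amplitude is therefore
$$\begin{aligned}\mathcal B&=(s-u)\,\mathcal G(-t)+(s-t)\,\mathcal G(-u),\\ \mathcal G&=\frac{g_A^2}4\left[(3+s_\phi^2)F_{\rm N}+(3-s_\phi^2)F_{\rm D}\right].\end{aligned}\tag{3.11}$$

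In the coordinate $\zeta(y)=\int_0^yh\,dy'\in[0,1]$, the resolvent (3.10) has the variational form
$$F=\max_U\left[\int_0^1d\zeta\Big(2U-\frac{U'^2}{\ell}\Big)-Q^2\int_0^Ldy\,U(\zeta(y))^2\right].\tag{3.12}$$
For $F_{\rm D}$ we impose $U(0)=0$, and for $F_{\rm N}$ there is no constraint. Hence $F_{\rm N}\ge F_{\rm D}$.

At $Q=0$ the Dirichlet maximizer is $U=\ell(\zeta-\zeta^2/2)$, so $F_{\rm D}(0)=\ell/3$. This is the sum rule known from holographic QCD [13]. Since every (D,N) mass is at least $m_1$, any warp factor obeys
$$\mathcal G(Q^2)\ \ge\ \frac32g_A^2F_{\rm D}(Q^2)\ \ge\ \frac1{f_h^2}\,\frac{m_1^2}{m_1^2+Q^2}.\tag{3.13}$$

The null energy condition for the metric (2.1) is $\sigma''\ge0$ [14]. Given such a metric with $\ell>L$, define $k>0$ by $\ell=(e^{2kL}-1)/2k$. The RS metric $\sigma=ky$ then has the same $g$, $g_A$ and $f_h$. The number $kL$ measures the hierarchy between $f_h$ and the 5D scale $1/g_A^2$, because
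$$(g_A^2f_h)^2=\frac{4g^2kL}{e^{2kL}-1}.$$
In Appendix B we prove that, for all $Q^2>0$,
$$\boxed{\ \mathcal G(Q^2)\ge\mathcal G_{\rm RS}(Q^2),\qquad \frac{m_1^2}{f_h^2}\ \ge\ \frac{j_0^2}4\,g^2kL\,\big(1-e^{-2kL}\big)\ }\tag{3.14}$$
where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. Thus RS has the smallest singlet amplitude in this class, at every energy and angle.

Convexity cannot simply be dropped. A warp factor that rises abruptly at $y=0$ and is constant thereafter reproduces the flat model with an arbitrary $\ell/L$.

## 4 Unitarity bound

### 4.1 Unitarity conditions

For pairs of identical bosons the $J=0$ matrix is
$$a_{nl}=\frac{\sqrt{\beta_n\beta_l}}{64\pi}\int dz\,\mathcal A_{nl}.$$
Unitarity of $1+2ia$ implies
$$|{\rm Re}\,\langle\psi|a|\psi\rangle|\le\tfrac12\tag{4.1}$$
for every normalized state $\psi$. We write $\Lambda_{\rm uni}<E$ when the tree amplitude exceeds this limit at energy $E$. The condition of Ref. [1] bounds the norm of a single column of $a$. For a real symmetric $a$ it is a consequence of (4.1), so the two analyses use the same criterion.

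Massless exchange makes the angular integral diverge. Following Ref. [1], we cut it off, here at $|z|=x_{\rm cut}$. Our inequalities hold at each angle, and the terms we keep below are regular at $z=\pm1$. Formulas are written for $x_{\rm cut}\to1$, and the numerical bounds on $\Lambda_{\rm uni}$ hold for any $x_{\rm cut}\ge0.999$. None of them relies on a Coulomb logarithm or on a resonance.

### 4.2 Unitarity bound on the KK spectrum

Take $\psi=\sum_nc_n|nn\rangle$ with $c_n\ge0$ and $\sum_nc_n^2=1$. Integrating (3.9) gives
$$\langle\psi|a|\psi\rangle\ge\frac{C_Vg^2}{16\pi}\sum_j\bar\kappa_j\Big(\sum_nc_n\beta_n^{j+1/2}\Big)^2,\tag{4.2}$$
where $\bar\kappa_j=\frac12\int_{-1}^1dz\,\kappa_j$. The first five coefficients are $\frac{11}3,\frac13,\frac{17}{15},\frac15,\frac{23}{35}$.

Keeping only $j=1$ and choosing $c_n\propto\beta_n^{3/2}$, we find that unitarity requires
$$\boxed{\ C_Vg^2\sum_{m_n<E/2}\Big(1-\frac{4m_n^2}{E^2}\Big)^{3/2}\le\frac{24\pi}{11}\ }\tag{4.3}$$
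In particular, at most $10.6/(C_Vg^2)$ levels lie below $E/4$. This holds for every internal space, dimension and warp factor. With a finite angular cut, $11/3$ is replaced by $4x_{\rm cut}-x_{\rm cut}^3/3$. The hypercube example shows that $11/3$ is the best possible leading coefficient in (4.2) when deconstructed spaces are included.

We can compare with the singlet partial wave of uncompactified $(4+d)$-dimensional Yang-Mills theory, Eq. (4) of Ref. [6]. In the large-volume limit, and in units of $(C_Ag^2/16\pi)\sum_n\beta_n$, the results are
$$\frac{4(d+1)}d-\frac{d^2}{d+2}\quad\text{(Ref. [6])},\qquad\qquad\frac{11}{d+3}\quad\text{(Eq. (4.3))}.$$
The former is stronger for $d\le4$. For $d=5,6,7$, the universal bound is stronger even on a large flat torus.

Eq. (4.3) also applies to the $SO(5)\times U(1)_X$ model after electroweak symmetry breaking, with $V=V_R$. Define
$$\eta=\frac{2\cos^2\theta_{\rm H}}{1+\cos^2\theta_{\rm H}},\qquad \tau_\pm=\frac{1\pm\cos\theta_{\rm H}}{\sqrt{2(1+\cos^2\theta_{\rm H})}},\qquad t_\phi=\frac{s_\phi}{c_\phi}.$$
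By (2.2), $V_R$ is spanned by $\tau_-T^{a_L}-\tau_+T^{a_R}+\delta^{a3}\gamma\,T^B$, with $\gamma^2=t_\phi^2\eta$. Normalizing these vectors, we obtain
$$C_{V_R}=\frac{(1+2\eta-\eta^2)(3+t_\phi^2\eta)}{3(1+t_\phi^2\eta)}\ \ge\ 1,\tag{4.4}$$
because $0\le\eta\le1$ and $t_\phi<1$. Hence the (D,N) tower must obey $\sum_n\beta_n^3\le24\pi/(11g^2)$ for every warp factor and every $\theta_{\rm H}$.

### 4.3 Flat spacetime

In flat spacetime we can use all eleven towers at once. The sum $T$ need no longer be negative, but (3.5) remains valid. We take $E=18\,m_{\rm KK}$ and $c_n\propto\beta_n^{3/2}$, and keep $j=1,\dots,5$.

Appendix C shows that, for every $0<\theta_{\rm H}<\pi$, the brace in (3.5) with $v_n=\beta_n^2$ is at least
$$g^2\,(30I_j^2-13I_j),\qquad I_j=9\int_0^1dt\,(1-t^2)^{1+j/2}.$$
It also shows that $\sum_n\beta_n^3\le11(I_1+\frac1{27})<58.73$. The values are as follows.

| $j$ | 1 | 2 | 3 | 4 | 5 |
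|---|---|---|---|---|---|
| $I_j$ | $27\pi/16$ | $24/5$ | $45\pi/32$ | $144/35$ | $315\pi/256$ |
| $30I_j^2-13I_j$ exceeds | 774 | 628 | 528 | 454 | 398 |

The sum of the last row, weighted by $\bar\kappa_j$, exceeds 3998. Therefore
$$\langle\psi|a|\psi\rangle>\frac{0.4}{16\pi}\cdot\frac{3998}{58.73}>0.54,\qquad\text{so that}\qquad\Lambda_{\rm uni}<18\,m_{\rm KK}.\tag{4.5}$$
This is almost eight times lower than the estimate of Ref. [1]. As in Ref. [5], the gain arises because the amplitudes add coherently, rather than in quadrature.

The uncompactified formula of Ref. [6], applied with $C_A=3$, would give the still lower value $7.0\,m_{\rm KK}$. That estimate neglects the finite size, the boundaries and the Wilson line. Eq. (4.5) does not improve on its constant, but it is an inequality for the actual model.

### 4.4 Warped spacetime

For strong warping the Higgs channel fails first. Eqs. (3.11) and (3.13) give
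$$a_0=\frac1{16\pi s}\int_0^sdQ^2\,(2s-Q^2)\,\mathcal G\ \ge\ \frac{M^2}{16\pi f_h^2}\,\Phi\Big(\frac s{M^2}\Big)\tag{4.6}$$
for any $M\le m_1$, where
$$\Phi(X)=\Big(2+\frac1X\Big)\ln(1+X)-1 .$$

Consider any metric that obeys the null energy condition and has $kL\ge30$. By (3.14) we may take $M^2=17.34f_h^2$. At $E=1.23M$ we have $\Phi>1.4519$, and so $a_0>0.5008$. Hence
$$\Lambda_{\rm uni}<5.13\,f_h,\qquad\Lambda_{\rm uni}<1.23\,m_1 .\tag{4.7}$$
For RS with $kL=30$, we have $f_h=0.1838\,m_{\rm KK}$, which gives
$$\Lambda_{\rm uni}<0.95\,m_{\rm KK}.\tag{4.8}$$
The reduction from $1.3\,m_{\rm KK}$ reflects the use of the full singlet, which includes the Higgs pair. By (3.14), no other convex warp factor with the same hierarchy can weaken the constraint from this channel.

Setting $E=M=m_1$ in (4.6) gives a further result. For any warp factor, unitarity fails below $m_1$ if
$$\frac{m_1^2}{f_h^2}>\frac{8\pi}{3\ln2-1},$$
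which holds for $m_1>4.83f_h$. Under the null energy condition this is unavoidable for $kL\ge41$.

Eqs. (4.6)–(4.8) are exact tree-level statements at $\theta_{\rm H}=0$, the limit in which the weak scale is far below $f_h$. For other phases, the equivalence theorem relates the doublet amplitudes to those of $W_L^\pm$, $Z_L$ and the Higgs boson. Its corrections are of order $m_W^2/E^2$, which is below $0.4\%$ at $E=5.13f_h$.

The term $\frac32g_A^2F_{\rm D}$ that we kept is the full result when all vectors obey Dirichlet conditions at $y=0$. In that theory $\theta_{\rm H}$ can be gauged away. The dependence on $\theta_{\rm H}$ therefore enters only through the light gauge bosons, at relative order $1/kL$ for fixed angle. We claim (4.7) and (4.8) at nonzero $\theta_{\rm H}$ only to this accuracy.

## 5 Summary

We have bounded $\Lambda_{\rm uni}$ analytically in two channels.

In the parity-odd channel of transverse KK pairs, the amplitude obeys the lower bound (3.9) on any compact warped space. This leads to the limit (4.3) on the KK spectrum. In the $SO(5)\times U(1)_X$ model the limit holds for every warp factor and Wilson line phase. In flat spacetime the same method gives $\Lambda_{\rm uni}<18\,m_{\rm KK}$.

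In the singlet channel of the Higgs doublet, RS has the smallest amplitude among the metrics that obey the null energy condition and share its hierarchy. For $kL\ge30$ all of them violate unitarity below $5.13f_h$ and below $1.23\,m_1$. For $kL\ge41$ they do so below $m_1$. These statements are exact at $\theta_{\rm H}=0$.

All our results are upper bounds, and other channels may fail earlier. We have treated the KK modes as stable, as is usual at tree level, and have not included brane kinetic terms.

## Appendix A Amplitude in the parity-odd channel

Let $\vec p=p(0,0,1)$ and $\vec p\,'=p'(\sin\chi,0,\cos\chi)$, with $p=E\beta_n/2$ and $p'=E\beta_l/2$. The transverse polarizations are
$$e_\parallel=(1,0,0),\qquad e'_\parallel=(\cos\chi,0,-\sin\chi),\qquad e_\perp=(0,1,0).$$
The state (3.1) is $(e_\parallel\otimes e_\perp-e_\perp\otimes e_\parallel)/\sqrt2$, and similarly for the final pair.

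We work in the unitary gauge. The $s$-channel vector exchange vanishes because $\lambda_{nnr}=0$. The $s$-channel scalar exchange is proportional to $\epsilon_1\cdot\epsilon_2$. The contact term is proportional to
$$2(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot\epsilon_4)-(\epsilon_1\cdot\epsilon_3)(\epsilon_2\cdot\epsilon_4)-(\epsilon_1\cdot\epsilon_4)(\epsilon_2\cdot\epsilon_3).$$
Both are symmetric under $\epsilon_1\leftrightarrow\epsilon_2$, so they vanish on (3.1).

In the $t$-channel no energy is transferred. The cubic vertex for $\epsilon\to\epsilon'$ is
$$V^0=E\,\epsilon\cdot\epsilon',\qquad \vec V=(\epsilon\cdot\epsilon')(\vec p+\vec p\,')-2(\epsilon\cdot\vec p\,')\,\epsilon'-2(\epsilon'\cdot\vec p)\,\epsilon .$$
It satisfies $(\vec p-\vec p\,')\cdot\vec V=(m_l^2-m_n^2)\,\epsilon\cdot\epsilon'$. For the second particle the spatial part has the opposite sign. Exchange of the vector $r$ therefore gives
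$$\frac{\lambda_{nlr}^2}{m_r^2+|\vec p-\vec p\,'|^2}\left[V^0\otimes V^0+\vec V\otimes\vec V+\frac{(m_n^2-m_l^2)^2}{m_r^2}\,(\epsilon\cdot\epsilon')\otimes(\epsilon\cdot\epsilon')\right].$$
A massless vector couples only to equal masses, and the last term is then absent.

On the antisymmetric states, an operator $O\otimes O$ has the matrix element $O_{\parallel\parallel}O_{\perp\perp}-O_{\parallel\perp}O_{\perp\parallel}$. For $O=\epsilon\cdot\epsilon'$ this equals $z$. For $\vec V$ we need
$$\begin{aligned}\vec V_{\perp\perp}&=\vec p+\vec p\,', & \vec V_{\parallel\parallel}&=z(\vec p+\vec p\,')-2p'\sin\chi\,e'_\parallel+2p\sin\chi\,e_\parallel,\\ \vec V_{\parallel\perp}&=-2p'\sin\chi\,e_\perp, & \vec V_{\perp\parallel}&=2p\sin\chi\,e_\perp .\end{aligned}$$
These give $z|\vec p+\vec p\,'|^2+8pp'(1-z^2)$. The vector and scalar exchanges are thus
$$\lambda_{nlr}^2\,\frac{\alpha_rz+x(4-3z^2)}{\delta_r-xz},\qquad \frac{2\lambda_{nl\varphi}^2}{E^2}\,\frac{z}{\delta_\varphi-xz}.$$
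The $u$-channel follows from $z\to-z$. Adding the two channels gives (3.2).

## Appendix B Comparison with the Randall-Sundrum metric

The function $\sigma(y)-ky$ is convex and vanishes at $y=0$. It therefore changes sign at most once, from negative to positive. Since $e^{2\sigma}$ and $e^{2ky}$ have the same integral, it follows that
$$\zeta_\sigma(y)\le\zeta_{\rm RS}(y)\qquad(0\le y\le L).\tag{B.1}$$

Let $U$ be the maximizer of (3.12) for RS, with either boundary condition. It satisfies
$$-U''+\ell Q^2\varrho\,U=\ell,\qquad U'(1)=0,$$
where $\varrho=dy/d\zeta$ is positive and decreasing. The maximum principle gives $U\ge0$. The derivative $P=U'$ obeys
$$-P''+\ell Q^2\varrho P=-\ell Q^2\varrho'U\ge0,\qquad P(0)\ge0,\qquad P(1)=0 .$$
Hence $P\ge0$, and $U$ is non-decreasing.

Now use $U$ as a trial function for the metric $\sigma$. The first integral in (3.12) is unchanged, and by (B.1) the second does not increase. Thus both $F_{\rm N}$ and $F_{\rm D}$ are at least their RS values. This proves the first inequality of (3.14).

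The lowest (D,N) mass is given by
$$m_1^2=\min_{U(0)=0}\ \frac{\ell^{-1}\int d\zeta\,U'^2}{\int dy\,U(\zeta(y))^2}.$$
The minimizer for $\sigma$ can be chosen positive. It is then concave with $U'(1)=0$, and so it is increasing. Using it as a trial function for RS, we find from (B.1) that $m_1\ge m_1^{\rm RS}$.

Finally, extend the RS ground state by zero to $y<0$. This shows that $m_1^{\rm RS}$ is at least the lowest mass on the half-line $y\le L$. The modes there are $e^{ky}J_1(me^{ky}/k)$, with $J_0(me^{kL}/k)=0$. Hence $m_1\ge j_0ke^{-kL}$. Together with (2.3), this gives the second inequality of (3.14).

## Appendix C Mode sums in flat spacetime

We set $m_{\rm KK}=1$, so that $L=\pi$ and $E/2=9$. An overline denotes the average over the interval. We normalize the modes by $\overline{|u_n|^2}=1$, which replaces $g_A$ by $g$ in (3.6).

In the one-dimensional blocks the mode functions are:

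- (N,N): $1$ and $\sqrt2\cos ny$, with $n\ge1$;
- (D,D): $\sqrt2\sin ny$, with $n\ge1$;
- (D,N): $\sqrt2\sin(n+\frac12)y$, with $n\ge0$.

In a plane, take unit vectors $e_1\in\mathfrak h_L$ and $e_2\perp\mathfrak h_L$, and put $\tilde y=\pi-y$. The modes are
$$e_1\cos\nu\tilde y+e_2\sin\nu\tilde y,\qquad\nu\in\mathbb Z+\vartheta/\pi,\qquad m=|\nu| ,$$
with $0<\vartheta\le\pi/2$.

**Sums over levels.** Fix $j\in\{1,\dots,5\}$. The weight is $w(m)=(1-m^2/81)^{1+j/2}$ for $|m|<9$, and zero otherwise. Write $I=I_j=\int_0^9w\,dm$. One has $\max|w'|<2/9$ and $\int_{-\infty}^\infty|w''|\,dm=4\max|w'|$. The Euler-Maclaurin formula then gives, for any shift $b$,
$$\Big|\tfrac12\sum_{\nu\in\mathbb Z+b}w(\nu)-I\Big|\le\frac1{24}\int_{-\infty}^\infty|w''|\,dm\le\varepsilon\equiv\frac1{27}.\tag{C.1}$$

Write $W=I\,\mathbf 1+O$. In each block, $O$ is the sum of a constant multiple of the identity and an oscillating part. The constant is $\frac12$ for (N,N), $-\frac12$ for (D,D), and zero otherwise, each up to an error $\varepsilon$.

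A massive mode contributes $\pm w_n\cos2m_ny$ to the oscillating part of a one-dimensional block. In a plane it contributes $\frac12w_n(\sigma_3\cos2\nu\tilde y+\sigma_1\sin2\nu\tilde y)$, where $\sigma_{1,3}$ are Pauli matrices. These terms are orthogonal to each other and to the constants, and their derivatives are also mutually orthogonal. Therefore
$$\begin{aligned}\big|\overline{{\rm tr}\,O}\big|&=\Big|\sum_nw_n-11I\Big|\le11\varepsilon,\\ \overline{|O|^2}&\le2(\tfrac12+\varepsilon)^2+9\varepsilon^2+\tfrac12\sum_nw_n^2,\\ \overline{|W'|^2}&=2\sum_nw_n^2m_n^2 ,\end{aligned}\tag{C.2}$$
where $|O|^2={\rm tr}\,O^tO$. For $j=1$, the first line gives the bound on $\sum_n\beta_n^3$ used in Sec. 4.3.

We also need the $U(1)_X$ entry $\overline{O^{BB}}$. Since $T^B\in\mathfrak h_L$, it is a convex combination of the diagonal entries along the (N,N), (D,N) and $e_1$ directions. Along $e_1$ the oscillating part has the average
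$$\frac12\sum_\nu w(\nu)\frac{\sin2\vartheta}{2\pi\nu}.$$
For $n\ge1$, the terms with $\nu=\pm n+\vartheta/\pi$ have a non-positive sum. The remaining term is at most $\frac12$. Hence
$$\overline{O^{BB}}\le\tfrac12+\varepsilon .\tag{C.3}$$

**Group factors.** On an irreducible representation with Casimir $C_2$ in ${\bf10}\otimes{\bf10}$, the form $\mathcal C$ has the eigenvalue $3-C_2/2$.

| | symmetric | antisymmetric |
|---|---|---|
| representation | $\mathbf 1,\ \mathbf 5,\ \mathbf{14},\ \mathbf{35}'$ | $\mathbf{10},\ \mathbf{35}$ |
| eigenvalue | $3,\ 2,\ \frac12,\ -1$ | $\frac32,\ 0$ |

Entries with a $U(1)_X$ index do not contribute. Thus $\mathcal C(A,A)\ge-|A_{\rm sym}|^2$ for any matrix $A$, and $\mathcal C(\mathbf 1,O)=3({\rm tr}\,O-O^{BB})$. The symmetric part of $R$ is $W'/2$. Eqs. (3.6), (C.2) and (C.3) now give
$$\begin{aligned}S/g^2&\ge30I^2-6I\,(\tfrac12+12\varepsilon)-2(\tfrac12+\varepsilon)^2-9\varepsilon^2-\tfrac12\sum_nw_n^2,\\ T/g^2&\le\sum_nw_n^2m_n^2 .\end{aligned}$$

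In the brace of (3.5), the two sums over $n$ combine into $-\frac12\sum_nw_n^2(1+q_n)$, with $q_n=(j+1)m_n^2/81$. We have
$$w_n(1+q_n)\le(1+q_n)e^{-q_n/2}<1.22,\qquad\sum_nw_n\le11(I+\varepsilon).$$
The brace is therefore at least $g^2(30I^2-12.4I-0.85)$. Since $I>3.8$ for $j\le5$, this exceeds $g^2(30I^2-13I)$, as claimed in Sec. 4.3.

## References

[1] N. Haba, Y. Sakamura and T. Yamashita, *Tree-level unitarity in Gauge-Higgs Unification*, arXiv:0908.1042.

[2] A. Falkowski, S. Pokorski and J. P. Roberts, arXiv:0705.4653.

[3] K. Agashe, R. Contino and A. Pomarol, hep-ph/0412089.

[4] M. Papucci, hep-ph/0408058.

[5] R. S. Chivukula, D. A. Dicus and H.-J. He, hep-ph/0111016.

[6] R. S. Chivukula, D. A. Dicus, H.-J. He and S. Nandi, hep-ph/0302263.

[7] A. Mück, L. Nilse, A. Pilaftsis and R. Rückl, hep-ph/0411258.

[8] D. G. Levkov, V. A. Rubakov, S. V. Troitsky and Y. A. Zenkevich, arXiv:1201.6368.

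[9] C. Csáki, C. Grojean, H. Murayama, L. Pilo and J. Terning, hep-ph/0305237.

[10] J. Bonifacio and K. Hinterbichler, arXiv:1910.04767.

[11] R. Contino, D. Marzocca, D. Pappadopulo and R. Rattazzi, arXiv:1109.1570.

[12] D. Barducci et al., arXiv:1501.01830.

[13] L. Da Rold and A. Pomarol, hep-ph/0501218.

[14] D. Z. Freedman, S. S. Gubser, K. Pilch and N. P. Warner, hep-th/9904017.
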